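\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\MB}{M(\Phi,\mathcal{B})}

\title[Quiver presentations of Boolean reflection monoids]{Quiver presentations of Boolean reflection monoids:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duan, Li and Luo attached a monoid to each quiver in the mutation class of a Dynkin quiver of type $A$, $B$ or $D$ with one frozen vertex. They proved that this monoid is invariant under mutation and is a Boolean reflection monoid. We give a short proof of both statements, in which no relation is followed through a mutation. The frozen vertex singles out a coordinate, and the defining relations force the idempotent generator to commute with the stabilizer of that coordinate in the Weyl group. A normal form for the monoid follows at once.
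\end{abstract}

\maketitle

\section{Introduction}

Quiver mutation comes from the cluster algebras of Fomin and Zelevinsky \cite{FZ02,FZ03}. Barot and Marsh \cite{BM15} found that every quiver in the mutation class of a Dynkin quiver encodes a presentation of the Weyl group. Grant and Marsh \cite{GM17} obtained a similar result for braid groups.

Boolean reflection monoids are monoids of partial symmetries, due to Everitt and Fountain \cite{EF10,EF13}. There is one, denoted by $\MB$, for each classical root system $\Phi$; in type $A$ it is the symmetric inverse monoid. To present them by quivers, Duan, Li and Luo \cite{DLL20} added a frozen vertex $\eps$ to the Dynkin diagram, as in Table~\ref{diagrams}. They defined a monoid $M(Q)$ for every quiver $Q$ in the resulting mutation class. Their main results \cite[Theorems 4.7 and 4.9]{DLL20} say that $M(Q)$ is invariant under mutation and is isomorphic to $\MB$.

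\begin{table}[ht]
\begin{tabular}{lll}
\hline
$\Phi$ & Mutable vertices $I$ & Diagram $\Delta=\Phi^{\eps}$\\
\hline
$A_{n-1}$, $n\geq 2$ & $1,\ldots,n-1$ & the path $(1,2,\ldots,n-1,\eps)$\\
$B_n$, $n\geq 2$ & $0,\ldots,n-1$ & this path and an edge $\{0,1\}$ of weight $2$\\
$D_n$, $n\geq 4$ & $0,\ldots,n-1$ & this path and an edge $\{0,2\}$\\
\hline
\end{tabular}
\medskip
\caption{The initial diagrams. Unspecified weights are $1$.}\label{diagrams}
\end{table}

The proof in \cite{DLL20} relies on \cite{BM15} for the relations among the mutable generators, and follows each remaining relation through a mutation. This takes seven local pictures and twelve configurations of cycles containing $\eps$, a comparison of $Q$ with its opposite quiver, and a separate analysis of paths in types $B$ and $D$. One quiver is then matched with the presentations of \cite{EF13}. We know of no other proof. Duan's recent work on inverse Artin monoids \cite{D26} takes the result as an input.

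In this paper we identify $M(Q)$ with $\MB$ directly, for each $Q$. We attach a root to every vertex, and the root at $\eps$ singles out a coordinate $p$. The relations make the generator $s_\eps$ commute with certain reflections. Together with one more reflection these generate the Weyl group, and this forces them to generate the whole stabilizer of the $p$-th basis vector. The path relations of types $B$ and $D$ supply an element that negates this vector. Hence $s_\eps$ has exactly one conjugate for each coordinate, which gives the normal form.

We quote three results: the orientation of chordless cycles \cite{FZ03}; the theorem of Barot and Marsh, applied only to the mutable part of $Q$; and the known shape of the quivers of mutation types $A$ and $D$ \cite{BV08,V10}, which is needed to state the last relation. We use no result of \cite{DLL20} or \cite{EF13}.

Several of our tools are borrowed, although we prove what we need of them. The roots are the companion bases of Parsons \cite{P14} and of \cite[Section 6]{BM15}; see also \cite{BGZ06,CST94}. Lemma~\ref{corank} is a special case of a criterion for parabolic subgroups \cite[Corollary 6.10]{BGRW17}. The final normal form argument is the method of Easdown, East and FitzGerald \cite{EEF05}, which also underlies \cite{EF13}. Our contribution is to read the relations of an arbitrary quiver as generators of a stabilizer (Lemma~\ref{path relations} and Proposition~\ref{stabilizer}).

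Section~\ref{preliminaries} collects the background. Section~\ref{main results} defines $M(Q)$ and states the theorem. Section~\ref{roots} constructs the roots, Section~\ref{relations} interprets the relations, and Section~\ref{proof} completes the proof.

\section{Preliminaries}\label{preliminaries}

\subsection{Mutation of quivers}
Quivers are weighted, as are the diagrams of \cite{FZ03}. We write $\omega_{ij}$ for the weight of the edge between $i$ and $j$, with $\omega_{ij}=0$ if there is no edge. Paths and cycles are taken in the underlying graph, and are called \emph{chordless} if they are induced subgraphs. A quiver has \emph{finite type} if it is mutation equivalent to an orientation of a Dynkin diagram.

\begin{proposition}[{\cite[Proposition 9.7]{FZ03}}]\label{oriented}
In a quiver of finite type, every chordless cycle is oriented.
\end{proposition}

For such quivers the mutation rule therefore takes the following form. The mutation $\mu_k$ reverses the arrows at $k$. Apart from this, it changes the edge between $i$ and $j$ only if they are the ends of a path $i\to k\to j$, and then the new weight satisfies
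\begin{equation}\label{mutation}
\sqrt{\omega'_{ij}}=\bigl|\sqrt{\omega_{ik}\omega_{kj}}-\sqrt{\omega_{ij}}\bigr|.
\end{equation}

Let $\mathcal{U}(\Delta)$ be the set of quivers obtained from orientations of $\Delta=\Phi^\eps$ by mutations at vertices of $I$. Every $Q\in\mathcal{U}(\Delta)$ has finite type, because $\Delta$ is a Dynkin diagram of type $A_n$, $B_{n+1}$ or $D_{n+1}$. These mutations commute with the deletion of $\eps$, so $Q\setminus\eps$ has mutation type $\Phi$. In particular, it is connected.

\subsection{The theorem of Barot and Marsh}\label{BM section}
Let $\Gamma$ be a quiver of finite type, and put $m_{ij}=2,3,4,6$ when $\omega_{ij}=0,1,2,3$, respectively. The group $W(\Gamma)$ has one generator $s_i$ for each vertex. Its relations are $s_i^2=1$, $(s_is_j)^{m_{ij}}=1$ for $i\neq j$, and
\[
(s_{i_0}\,s_{i_1}\cdots s_{i_{d-1}}\cdots s_{i_1})^2=1
\]
for each chordless cycle $i_0\to i_1\to\cdots\to i_{d-1}\to i_0$ in which all weights are $1$ or $\omega_{i_{d-1}i_0}=2$.

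\begin{theorem}[{\cite[Theorem A]{BM15}}]\label{BM}
If $\Gamma$ has mutation type $\Phi$, then $W(\Gamma)$ is isomorphic to the Weyl group of $\Phi$.
\end{theorem}

\section{Main results}\label{main results}

\subsection{Boolean reflection monoids}
Let $v_1,\ldots,v_n$ be an orthonormal basis of a Euclidean space $V$, and let $X=\{1,\ldots,n\}$. The Weyl group $W$ of $\Phi$ consists of the permutations of this basis in type $A$, the signed permutations in type $B$, and the signed permutations with an even number of minus signs in type $D$. It acts transitively on $X$ by $wv_x=\pm v_{w(x)}$.

We scale all roots to have squared length $2$, so that the reflection in a root $\beta$ is $v\mapsto v-(v,\beta)\beta$. The reflections of $W$ are the \emph{signed transpositions}, with roots $\pm v_x\pm v_y$ (only $v_x-v_y$ in type $A$), and in type $B$ also the \emph{sign changes} $t_x$, with roots $\pm\sqrt2\,v_x$. The \emph{support} of a root, or of its reflection, is $\{x,y\}$ or $\{x\}$ accordingly. For $J\subseteq X$, let $W_J$ be the subgroup fixing $v_y$ for every $y\notin J$. The following facts are immediate.
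\begin{itemize}
\item[(F1)] The signed transpositions of $W$ are all conjugate.
\item[(F2)] Two orthogonal roots whose supports both contain $x$ are $\pm(v_x+v_y)$ and $\pm(v_x-v_y)$ for some $y$.
\item[(F3)] $W_J$ is generated by the reflections with support in $J$.
\end{itemize}

Let $e_x$ be the identity map of $v_x^\perp$, regarded as a partial map of $V$, and put $e_J=\prod_{x\in J}e_x$. The \emph{Boolean reflection monoid} \cite{EF10} is the inverse monoid of partial maps
\[
\MB=\{we_J : w\in W,\ J\subseteq X\}.
\]
In it we have $we_xw^{-1}=e_{w(x)}$, and
\begin{equation}\label{equality}
we_J=w'e_{J'}\quad\Longleftrightarrow\quad J=J'\ \text{ and }\ w^{-1}w'\in W_J.
\end{equation}

\subsection{The mutation class in type $D$}\label{type D}
By \cite{BV08}, a connected quiver with weights $1$ has mutation type $A$ if and only if all its cycles are oriented triangles, all valencies are at most four, and a vertex of valency three or four lies on one or two triangles, respectively. A vertex of such a quiver is \emph{connecting} if it has valency at most one, or has valency two and lies on a triangle.

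By \cite[Theorem 3.1]{V10}, a quiver of mutation type $D$ consists of a \emph{core} $\{i_1,\ldots,i_d\}$ and disjoint \emph{arms} of mutation type $A$. In each arm only one vertex, the \emph{base}, has neighbours outside the arm, and it is a connecting vertex of the arm. The arms are attached in one of the following ways.
\begin{itemize}
\item Types I--III. The core consists of $d=2$ non-adjacent vertices, and each base is adjacent to both. There is one arm (I), or there are two, whose bases form with the core two oriented triangles sharing an arrow (II) or a chordless oriented square (III).
\item Type IV. The core is a chordless oriented cycle $(i_1,\ldots,i_d)$ with $d\geq3$. Each base forms an oriented triangle with its own arrow of the core, and has no further neighbours outside its arm.
\end{itemize}

Let $Q\in\mathcal{U}(D_n^\eps)$. In each of the four types, deleting a vertex of the core leaves a quiver that meets the criterion for type $A$. Since $Q\setminus\eps$ has type $D_n$, the vertex $\eps$ lies in an arm. (It is a connecting vertex there, as $Q\setminus\eps$ is connected.) Let $c$ be the base of this arm, possibly $c=\eps$, and number the core so that $c$ is adjacent to $i_1$ and $i_d$. A shortest path from $c$ to $\eps$ stays in the arm. Thus the only edges between this path and the core are $\{c,i_1\}$ and $\{c,i_d\}$, and this is all that we shall use.

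\subsection{The monoid of a quiver}
\begin{definition}[{\cite[Definition 4.5]{DLL20}}]\label{definition}
For $Q\in\mathcal{U}(\Delta)$, the monoid $M(Q)$ has generators $s_i$, $i\in I\cup\{\eps\}$, and the following relations.
\begin{itemize}
\item[(R1)] The relations of $W(Q\setminus\eps)$ from Section~\ref{BM section}, and $s_\eps^2=s_\eps$.
\item[(R2)] For $j\in I$,
\[
\begin{cases}
s_js_\eps=s_\eps s_j & \text{if } \omega_{\eps j}=0,\\
s_\eps s_js_\eps=s_js_\eps s_js_\eps=s_\eps s_js_\eps s_j & \text{if } \omega_{\eps j}=1,\\
s_js_\eps=s_\eps=s_\eps s_j & \text{if } \omega_{\eps j}=2.
\end{cases}
\]
\item[(R3)] For each chordless cycle $\eps\to i_1\to\cdots\to i_{d-1}\to\eps$ with all weights $1$, the generator $s_\eps$ commutes with $s_{i_1}\cdots s_{i_{d-1}}\cdots s_{i_1}$. For each oriented triangle on $\{\eps,i,j\}$ with $\omega_{\eps i}=1$ and $\omega_{ij}=\omega_{j\eps}=2$, it commutes with $s_is_js_i$.
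\item[(R4)] In type $B$, let $(0,j_1,\ldots,j_m,\eps)$ be a shortest path from $0$ to $\eps$, and put $U=s_{j_1}\cdots s_{j_m}$. Then
\[
s_0Us_\eps=Us_\eps,\qquad s_\eps U^{-1}s_0=s_\eps U^{-1}.
\]
In type $D$, let $(j_1,\ldots,j_m,\eps)$ be a shortest path from the base $c$ to $\eps$, and put $U=s_{j_1}\cdots s_{j_m}$. Then
\[
s_{i_1}\,Us_\eps U^{-1}\,s_{i_1}=s_{i_2}\cdots s_{i_d}\,Us_\eps U^{-1}\,s_{i_d}\cdots s_{i_2}.
\]
Here $m=0$ is allowed, and $U^{-1}$ is the reversed word.
\end{itemize}
\end{definition}

\begin{remark}
We have gathered all relations among the mutable generators in (R1). For one orientation of the weighted triangle, \cite{DLL20} writes (R3) in the form obtained by conjugating by $s_i$. The words $Us_\eps$ and $s_\eps U^{-1}$ are the path words $P(\cdot,s_\eps)$ and $P(s_\eps,\cdot)$ of \cite{DLL20}, and the case $d=2$ of our last relation is the relation given there for Types I--III.

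We read the definition as a monoid presentation. The inverse monoid with the same presentation is the largest inverse quotient of $M(Q)$, since (R1) makes each generator its own inverse. By the next theorem the two readings agree.
\end{remark}

The following statement contains Theorems 4.7 and 4.9 and Proposition 7.1 of \cite{DLL20}.

\begin{theorem}\label{main}
Let $\Phi$ be $A_{n-1}$, $B_n$ or $D_n$, as in Table~\ref{diagrams}. For every $Q\in\mathcal{U}(\Phi^\eps)$ we have $M(Q)\cong\MB$. In particular, $M(Q)$ is invariant under mutation. For $k\in I$, an isomorphism $M(\mu_k(Q))\to M(Q)$ sends the generator at $i\in I\cup\{\eps\}$ to $s_ks_is_k$ if $i\to k$ in $Q$, and to $s_i$ otherwise.
\end{theorem}

\begin{example}
Let $Q\in\mathcal{U}(D_4^\eps)$ be the square $\eps\to0\to2\to1\to\eps$ with a further arrow $2\to3$. Send $s_0,s_1,s_2,s_3$ to the reflections in $v_1+v_2$, $v_2-v_1$, $v_3-v_2$, $v_4-v_3$, and $s_\eps$ to $e_1$. By (R2) and (R3), $s_\eps$ commutes with the reflections in $v_3-v_2$, $v_4-v_3$ and $v_2+v_3$, which generate the stabilizer of $v_1$. By (R4) it commutes with $s_0s_1$, which negates $v_1$. We shall see that the same thing happens for every quiver.
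\end{example}

\section{Roots attached to a quiver}\label{roots}

Fix $Q\in\mathcal{U}(\Delta)$. Enlarge $V$ by an orthogonal unit vector $v_{n+1}$, fixed by $W$. We use the following observation twice. If $\beta,\gamma$ are linearly independent, of squared length $2$, and $a,b\geq0$ are integers, then
\begin{equation}\label{CS}
(\beta,\gamma)=\pm\sqrt a\pm\sqrt b\quad\Longrightarrow\quad|(\beta,\gamma)|=|\sqrt a-\sqrt b|.
\end{equation}
Indeed $|(\beta,\gamma)|<2$, whereas $\sqrt a+\sqrt b\geq2$ unless $ab=0$.

\begin{lemma}\label{companion}
There are linearly independent vectors $\beta_i$, $i\in I\cup\{\eps\}$, and a point $p\in X$ with the following properties.
\begin{itemize}
\item[(a)] The $\beta_i$ with $i\in I$ are roots, and their reflections $r_i$ generate $W$. All $r_i$ are signed transpositions, except that $r_0$ is a sign change in type $B$.
\item[(b)] $\beta_\eps=v_{n+1}\pm v_p$.
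\item[(c)] $|(\beta_i,\beta_j)|=\sqrt{\omega_{ij}}$ for all distinct $i,j\in I\cup\{\eps\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For an orientation of $\Delta$, take $\beta_i=v_{i+1}-v_i$ for $1\leq i<n$ and $\beta_\eps=v_{n+1}-v_n$, with $\beta_0=\sqrt2\,v_1$ in type $B$ and $\beta_0=v_1+v_2$ in type $D$.

To pass from $Q$ to $\mu_k(Q)$, put $\beta_i'=r_k\beta_i$ if $i\to k$, and $\beta_i'=\beta_i$ otherwise. This preserves independence, (a) and (b). Since $r_k$ is an isometry, and $r_k\beta_j=\pm\beta_j$ unless $j$ is adjacent to $k$, the number $|(\beta_i,\beta_j)|$ can change only for the ends of a path $i\to k\to j$. For these,
\[
(\beta_i',\beta_j')=(\beta_i,\beta_j)-(\beta_i,\beta_k)(\beta_k,\beta_j)=\pm\sqrt{\omega_{ij}}\pm\sqrt{\omega_{ik}\omega_{kj}},
\]
and (c) follows from \eqref{CS} and \eqref{mutation}.
\end{proof}

Fix any such family of vectors. Computing inner products shows that every edge has weight $1$, except that in type $B$ the edges at $0$ have weight $2$. Moreover, $i\in I$ is adjacent to $\eps$ exactly when $p$ lies in the support of $r_i$.

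\begin{lemma}\label{paths}
\leavevmode
\begin{itemize}
\item[(1)] Let $(i_0,\ldots,i_{d-1})$ be a chordless cycle, listed in either direction, with $i_1,\ldots,i_{d-1}\in I$. If all its weights are $1$, or if $\omega_{i_{d-1}i_0}=2$, then $\beta_{i_0}$ is orthogonal to $r_{i_1}\cdots r_{i_{d-2}}\beta_{i_{d-1}}$, the root of the reflection $r_{i_1}\cdots r_{i_{d-1}}\cdots r_{i_1}$.
\item[(2)] Let $(j_1,\ldots,j_m,\eps)$, $m\geq0$, be a chordless path with first vertex $c$, and put $u=r_{j_1}\cdots r_{j_m}$. Suppose that $i\in I$ lies off the path and has no neighbour on it except possibly $c$. Then $u(p)$ lies in the support of $r_i$ if and only if $i$ is adjacent to $c$.
\end{itemize}
\end{lemma}

\begin{proof}
For a chordless path $(k_1,\ldots,k_l)$ with $k_1,\ldots,k_{l-1}\in I$, we have
\begin{equation}\label{expansion}
r_{k_1}\cdots r_{k_{l-1}}\beta_{k_l}=\sum_{h=1}^{l}\lambda_h\beta_{k_h},\qquad \lambda_l=1,\quad|\lambda_h|=\sqrt{\omega_{k_hk_{h+1}}\cdots\omega_{k_{l-1}k_l}}.
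\end{equation}
This follows by applying the reflections one at a time: $r_{k_h}$ adds the term $\lambda_h\beta_{k_h}$ with $\lambda_h=-\lambda_{h+1}(\beta_{k_{h+1}},\beta_{k_h})$.

(1) By \eqref{expansion} the two vectors are independent, and their inner product is
\[
\pm\sqrt{\omega_{i_0i_1}\cdots\omega_{i_{d-2}i_{d-1}}}\pm\sqrt{\omega_{i_{d-1}i_0}}.
\]
A cycle has either no edge or exactly two edges of weight $2$, so the two square roots are equal. Now apply \eqref{CS}.

(2) By \eqref{expansion}, the inner product of $\beta_i$ with $u\beta_\eps=v_{n+1}\pm v_{u(p)}$ is a nonzero multiple of $(\beta_i,\beta_c)$.
\end{proof}

\section{Cycle relations and path relations}\label{relations}

In types $B$ and $D$, let $u=r_{j_1}\cdots r_{j_m}$ be the element of $W$ given by the word $U$ of (R4). Put
\[
z=u^{-1}r_0u\quad\text{in type }B,\qquad z=u^{-1}r_{i_1}r_{i_2}\cdots r_{i_d}u\quad\text{in type }D,
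\]
and let $Z$ be the same word in the generators $s_i$. Multiplying by units, we can rewrite (R4) as
\begin{equation}\label{R4}
Zs_\eps=s_\eps=s_\eps Z\quad\text{in type }B,\qquad Zs_\eps=s_\eps Z\quad\text{in type }D.
\end{equation}

\begin{lemma}\label{path relations}
We have $zv_p=-v_p$. In type $B$, moreover, $z=t_p$.
\end{lemma}

\begin{proof}
Shortest paths are chordless, so Lemma~\ref{paths}(2) applies. Put $y=u(p)$. In type $B$ it gives $r_0=t_y$, and hence $z=t_p$.

In type $D$ it shows that $y$ lies in the supports of $r_{i_1}$ and $r_{i_d}$, and that $g=r_{i_2}\cdots r_{i_{d-1}}$ fixes $v_y$. (Here $g=1$ if $d=2$.) So $y$ lies in the supports of the roots $\beta_{i_1}$ and $g\beta_{i_d}$. These are orthogonal, by Lemma~\ref{companion}(c) if $d=2$ and by Lemma~\ref{paths}(1) if $d\geq3$. By (F2), the product of their reflections negates $v_y$. Therefore
\[
r_{i_1}\cdots r_{i_d}v_y=r_{i_1}\,gr_{i_d}g^{-1}\,v_y=-v_y,
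\]
and the claim follows because $uv_p=\pm v_y$.
\end{proof}

\begin{proposition}\label{surjection}
There is a surjective homomorphism $\pi\colon M(Q)\to\MB$ with $\pi(s_i)=r_i$ for $i\in I$ and $\pi(s_\eps)=e_p$. It maps the group $\langle s_i:i\in I\rangle$ isomorphically onto $W$.
\end{proposition}

\begin{proof}
The relations (R1) hold by Lemma~\ref{paths}(1) and because $|(\beta_i,\beta_j)|=2\cos(\pi/m_{ij})$. Any $w\in W$ with $w(p)=p$ commutes with $e_p$. This gives the first case of (R2). It also gives (R3), since by Lemma~\ref{paths}(1) with $i_0=\eps$ the reflections occurring there fix $v_p$. If $\omega_{\eps j}=1$, then $r_j$ has support $\{p,q\}$ for some $q$, and all three words in (R2) become $e_pe_q$. If $\omega_{\eps j}=2$, then $r_j=t_p$, and $t_pe_p=e_p=e_pt_p$. Finally, \eqref{R4} holds by Lemma~\ref{path relations}.

The image contains $W$ and all conjugates of $e_p$, so $\pi$ is onto. The group $\langle s_i:i\in I\rangle$ maps onto $W$, and it has at most $|W|$ elements by (R1) and Theorem~\ref{BM}.
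\end{proof}

From now on we regard $W$ as a subgroup of $M(Q)$, so that $s_i=r_i$ for $i\in I$ and $Z=z$. Since the $r_i$ generate a transitive group, we can fix $a\in I$ such that $r_a$ is a signed transposition with support $\{p,q\}$ for some $q$. Then $\omega_{\eps a}=1$.

\begin{lemma}\label{corank}
Let $H\leq W$ be generated by reflections that fix $v_p$. If $\langle H,r_a\rangle=W$, then $H=W_{X\setminus\{p\}}$.
\end{lemma}

\begin{proof}
Regard $r_a$ and the signed transpositions in $H$ as the edges of a graph on $X$. This graph is connected because $W$ is transitive, and $r_a$ is its only edge at $p$. Choose a spanning tree. After replacing some $v_x$ by $-v_x$, which is unnecessary in type $A$ and preserves the description of $W$ in types $B$ and $D$, we may assume that the edges of the tree are ordinary transpositions. Then $H$ contains the symmetric group $S$ of $X\setminus\{p\}$. This settles type $A$.

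In type $D$ we have $\langle S,r_a\rangle\neq W$, so $H$ contains a reflection with a root $v_x+v_y$. In type $B$ the signed transpositions generate a proper subgroup of $W$, so $H$ contains a sign change. In either case this reflection and $S$ generate $W_{X\setminus\{p\}}$.
\end{proof}

\begin{proposition}\label{stabilizer}
In $M(Q)$, the generator $s_\eps$ commutes with every $w\in W$ such that $w(p)=p$.
\end{proposition}

\begin{proof}
Let $H$ be generated by the reflections that fix $v_p$ and commute with $s_\eps$. By (R2), (R3), Proposition~\ref{oriented} and Lemma~\ref{paths}(1), it contains
\begin{itemize}
\item[(i)] $r_b$, if $b$ is not adjacent to $\eps$;
\item[(ii)] $r_ir_br_i$, if $(\eps,i,b)$ is a triangle with $\omega_{\eps i}=1$;
\item[(iii)] $r_ir_jr_br_jr_i$, if $(\eps,i,j,b)$ is a chordless square with all weights $1$.
\end{itemize}
The direction of the cycle does not matter here. When all weights are $1$, the braid relations show that the words in (ii) and (iii) are unchanged on exchanging $i$ and $b$, and for the weighted triangle (R3) covers both directions.

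We claim that $K=\langle H,r_a\rangle$ contains every $r_b$, $b\in I$. By (i) and (ii), only a vertex $b\neq a$ that is adjacent to $\eps$ but not to $a$ needs attention. By (F2), the roots $\beta_a$ and $\beta_b$ then both have support $\{p,q\}$, and they span $\mathbb{R}v_p+\mathbb{R}v_q$. Since $Q\setminus\eps$ is connected, $a$ has a neighbour $j\in I$. The root $\beta_j$ is not orthogonal to this plane, and by independence it does not lie in it. So its support has two points, exactly one of them in $\{p,q\}$, and $\omega_{aj}=\omega_{bj}=1$. If $j$ is adjacent to $\eps$, then (ii) gives $r_ar_jr_a,\ r_jr_br_j\in H$. If not, then (i) and (iii) give $r_j,\ r_ar_jr_br_jr_a\in H$. Either way $r_b\in K$.

Thus $K=W$, and by Lemma~\ref{corank} $s_\eps$ commutes with every element that fixes $v_p$. In type $A$ we are done. In types $B$ and $D$, it also commutes with $z$ by \eqref{R4}, and $zv_p=-v_p$. Every $w$ with $w(p)=p$ lies in $H$ or in $zH$.
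\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

We show that $\pi$ is injective. For $x\in X$, choose $w\in W$ with $w(p)=x$ and put $f_x=ws_\eps w^{-1}\in M(Q)$. By Proposition~\ref{stabilizer}, the idempotent $f_x$ does not depend on $w$. Hence
\begin{equation}\label{action}
wf_x=f_{w(x)}w\qquad(w\in W,\ x\in X).
\end{equation}
Since $f_p=s_\eps$ and $f_q=r_as_\eps r_a$, the relation (R2) at $a$ reads $r_af_qf_p=f_qf_p=f_pf_q$. Conjugating it and using (F1), we find that the $f_x$ commute with each other, and that $rf_xf_y=f_xf_y$ for every signed transposition $r\in W$ with support $\{x,y\}$. In type $B$, conjugating \eqref{R4} gives $t_xf_x=f_x$ as well. Put $f_J=\prod_{x\in J}f_x$. Then $rf_J=f_J$ for every reflection $r\in W$ with support in $J$, so by (F3)
\begin{equation}\label{absorb}
gf_J=f_J\qquad(g\in W_J).
\end{equation}

By \eqref{action}, every element of $M(Q)$ has the form $wf_J$, and $\pi(wf_J)=we_J$. If $we_J=w'e_{J'}$, then \eqref{equality} and \eqref{absorb} give $wf_J=w'f_{J'}$. So $\pi$ is an isomorphism, and $M(Q)\cong\MB$.

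Finally, let $\pi'\colon M(\mu_k(Q))\to\MB$ be the isomorphism given by the vectors $\beta_i'$ in the proof of Lemma~\ref{companion}. It sends the generator at $i\in I\cup\{\eps\}$ to $r_k\pi(s_i)r_k$ if $i\to k$ in $Q$, and to $\pi(s_i)$ otherwise. Hence $\pi^{-1}\circ\pi'$ is the isomorphism described in the theorem. \qed

\end{document}
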